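# Constant-time MSO-definable cuts, and ranked enumeration over compressed words and trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a persistent representation of strings that supports, in worst-case constant time, concatenation, testing a fixed MSO sentence, and cutting at a position defined by a fixed MSO formula. We use it to enumerate the answers of any MSO query, with free set variables, in any MSO-definable order, after preprocessing linear in the size of a grammar for the input. On compressed trees and forests the delay is linear in the size of the answer. This solves, together, two problems posed by Lohrey. On compressed words the delay is linear in the number of positions at which the answer differs from the previous one. We deduce that the output of every expregular function can be printed with constant delay, even when it is doubly exponentially longer than the grammar. Finally, a cell-probe lower bound shows that the constant-time editing theorem does not extend to trees.

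## 1. Introduction

### Setting

All formulas and alphabets are fixed. The input is a word, tree or forest with N nodes. It is given by a straight-line program (SLP), that is, a grammar of size g generating exactly that input. Uncompressed input is the case g = O(N). Nodes are named by their preorder numbers. As usual in this area, we work on a RAM with registers of O(log(N+g)) bits.

We view an answer (X₁,…,X_k) to a query in monadic second-order logic (MSO) as a *colouring* c of the nodes by C = {0,1}ᵏ. The colour 0 = (0,…,0) is *blank*. We write |c| for the number of non-blank nodes, and dist(c,c′) for the number of nodes at which c and c′ differ. First-order variables are singleton sets.

An *MSO listing* is a pair of MSO formulas first(c) and next(c,c′). On every input, at most one colouring satisfies first, each c has at most one c′ with next(c,c′), and the resulting sequence c₁,…,c_m is finite. We let c₀ be the blank colouring.

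An MSO query with an MSO-definable linear order on its answers gives a listing, since minimum and successor are definable. So does a query with an MSO-definable total preorder, once ties are broken lexicographically.

The *delay* of an output is the time from the completion of the previous output, or of the preprocessing, to its own completion. Termination must be reported with constant delay.

### Previous results

**Without control of the order.** Linear preprocessing and delay O(1+|cᵢ|) were obtained by Bagan for trees [Bag06], by Muñoz and Riveros for compressed words [MR25], and by Lohrey and Schmid for compressed forests [LS24].

**MSO-definable orders.** Bojańczyk [Boj18] showed that polyregular functions can be printed with constant delay on uncompressed words. By [BKL19], these functions correspond to MSO-definable orders on tuples of positions.

The best previous result is due to Lohrey [Loh26]: preprocessing O(g) and constant delay on compressed *words*, for queries with free *first-order* variables. He left open the extension to free set variables and the extension to forests. For the lexicographic order on tuples of positions of a compressed word, Muñoz [Muñ26] gives direct access in time O(log N).

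Ranking by numerical weights has been studied on uncompressed inputs [BGJR21, ABCM24, GMS24]. That is a different model, and we do not treat it.

**Dynamic strings.** MSO enumeration on words can be maintained under edits in logarithmic time [NS18]. With edits at arbitrary positions, even prefix parity needs time Ω(log N/log log N) [FS89]. Constant time for all regular languages was known for adding and removing letters at the two ends [GJLS22].

### New results

Our main tool shows that constant time is possible for much more general edits, provided that the place of the edit is definable. An *item* consists of a letter of a finite alphabet Σ, a *weight* in ℤ², and a *payload* occupying one register. Formulas see only the letters.

**Theorem 1 (definable cuts).** Fix a finite set Φ of MSO sentences and MSO formulas φ(x) over Σ-words. Strings of items can be represented so that each of the following operations takes worst-case time O(1) and leaves its arguments intact:

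- create the empty string or a one-item string;
- concatenate two strings;
- return the length and the total weight of a string;
- *test* whether a string satisfies a sentence of Φ;
- *cut* w at φ(x) ∈ Φ: return u, e, v such that w = uev and e is the item at the first position satisfying φ, or report that there is none.

Here lengths, weights and addresses are assumed to fit in registers.

For example, take a text with a fixed number of cursors, stored as marks on letters. In constant time one can move a cursor to an MSO-definable position, edit there, or delete or copy the text between two cursors. A fixed regular property can be tested after every step.

In the next two theorems, s = maxᵢ |cᵢ|, and h = O(g) is the depth of the grammar in the normal form of Section 3 or 4.

**Theorem 2 (words).** Fix an MSO listing on words. Given an SLP of size g, after preprocessing time O(g) one can print, for i = 1,…,m, the list of changes that turns c_{i−1} into cᵢ, with delay O(1+dist(c_{i−1},cᵢ)). The algorithm uses O(g+sh) registers.

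In particular, every MSO-definable Gray code can be generated with constant delay.

**Theorem 3 (trees and forests).** Fix an MSO listing on binary trees or on unranked ordered forests. Given a tree or forest SLP of size g, after preprocessing time O(g) one can print c₁,…,c_m, with delay O(1+|cᵢ|) for cᵢ. The algorithm uses O(g+sh) registers.

Theorem 3 solves both of Lohrey's problems. For first-order variables it gives constant delay and linear space, and its restriction to words is then his theorem.

A word function f is *expregular* [CLO26] if the positions of f(w) are the answers of an MSO query with set variables on w, and their order and labels are MSO-definable. This class contains the polyregular functions and allows exponential growth.

**Theorem 4 (expregular functions).** Fix an expregular function f. Given an SLP of size g for w, after preprocessing time O(g) one can print f(w) from left to right with constant delay.

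To our knowledge, Theorems 2–4 are new even for uncompressed input.

Theorem 3 cannot be obtained from a tree version of Theorem 1, because that version is false.

**Theorem 5 (no constant-time editing of trees).** There is an MSO formula φ(x), selecting one node in every binary tree, with the following property. Suppose that a deterministic data structure can create a leaf, create a(t₁,t₂) from stored trees, and replace the subtree at the selected node by a stored tree while reporting that node's preorder number. Then, with cells of O(log n) bits, some sequence of O(n) operations on trees of size O(n²) needs Ω(n log n) cell probes.

### Tools and sources of ideas

We use the equivalence of MSO with finite automata on words and trees. We also use the catenable deques of Kaplan and Tarjan [KT99]. These are purely functional lists that support concatenation, and insertion and removal at both ends, in worst-case constant time.

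The induction on ideals in Section 2 comes from proofs of Simon's factorization theorem [Sim90, Kuf08]. A related decomposition is used for dynamic membership in [AJP21]. The algorithms of [Boj18, Loh26] use the fact that a uniquely defined position cannot lie in the middle of a long run of equal idempotents.

Our starting point is that idempotents are not needed for this fact. A weaker condition, involving only pairs of adjacent factors, is enough. This condition can be repaired locally after a concatenation or a cut.

## 2. Proof of Theorem 1

### 2.1 The monoid

Say that φ(x) *selects* the first position that satisfies it. So φ selects at most one position in any word.

Let Σ′ = {a′ : a ∈ Σ} be a disjoint copy of Σ. For a formula φ(x) ∈ Φ, let L_φ be the set of words ua′v such that φ selects the displayed position of uav ∈ Σ\*. For a sentence φ ∈ Φ, let L_φ be its language. Choose a morphism η from (Σ∪Σ′)\* to a finite monoid that recognizes all these regular languages. For w ∈ Σ\*, put

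$$\mu(w)=\bigl(\eta(w),\ \{\eta(ua'v): w=uav\}\bigr).$$

This is a morphism for the product (m,X)(n,Y) = (mn, Xn ∪ mY). Let S = μ(Σ\*), a finite monoid. We apply μ to strings of items through their letters.

The value μ(w) decides every sentence of Φ on w. Moreover:

> **(∗)** The values μ(p), μ(y), μ(p′) determine whether φ selects a position inside the factor y of pyp′.

Indeed, if X is the second component of μ(y), this happens exactly when η(p)Xη(p′) meets η(L_φ).

Define the *rank* of a word by

$$\operatorname{rk}(w)=\begin{cases}0&\text{if }|w|\le 1,\\ 1+|S|-|S\mu(w)S|&\text{if }|w|\ge 2.\end{cases}$$

Ranks lie between 0 and |S|. If u is a factor of w, then Sμ(w)S ⊆ Sμ(u)S, so rk(u) ≤ rk(w).

**Lemma 6.** Suppose rk(u) = rk(w) > 0. If u is a prefix of w, then μ(u) ∈ μ(w)S. If u is a suffix of w, then μ(u) ∈ Sμ(w).

*Proof.* This is the stability of finite monoids. Suppose u is a prefix, and write μ(u) = a and μ(w) = ab. The ideals SaS and SabS are nested and have the same size, so a = xaby for some x,y ∈ S. Hence a = xⁿa(by)ⁿ for all n. Choose n ≥ 1 with (by)ⁿ idempotent. Then a = a(by)ⁿ ∈ abS. The suffix case is symmetric. ∎

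**Lemma 7.** Let x = uyv with rk(u) = rk(v) = rk(x) > 0. Then no formula of Φ selects a position inside the displayed y in any word p uyv p′.

*Proof.* By Lemma 6 there are words z and t with μ(xz) = μ(u) and μ(tx) = μ(v). Put r = vz. Then μ(r) = μ(txz) = μ(tu), and therefore

$$\mu(uyr)=\mu(xz)=\mu(u),\qquad \mu(ryv)=\mu(tuyv)=\mu(v).$$

Consider the word p u y r y v p′. Each of its two displayed copies of y has a left context of value μ(pu) and a right context of value μ(vp′). If φ selected a position of y in p uyv p′, then by (∗) it would select a position in both copies. This is impossible. ∎

### 2.2 The representation

A string w is represented by an immutable record that holds μ(w), its length and its total weight. If |w| = 1, the record also holds the item. If |w| ≥ 2, it holds a catenable deque of records for nonempty *blocks* w₁,…,w_k, such that w = w₁⋯w_k and

$$\operatorname{rk}(w_i)<\operatorname{rk}(w)\quad(1\le i\le k),\qquad \operatorname{rk}(w_iw_{i+1})=\operatorname{rk}(w)\quad(1\le i<k).\tag{I}$$

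The first condition forces k ≥ 2. Records may be shared, and a string may have many representations.

Creation, length, weight and tests are immediate. The value and the rank of a product of boundedly many represented strings can be computed in constant time.

### 2.3 Concatenation

Let u and v be nonempty, and let d = rk(uv) ≥ 1. Let L(u) be the deque of blocks of u if rk(u) = d, and the one-element deque containing u otherwise. Define L(v) in the same way.

All entries of both deques have rank below d. Within each deque, the product of any two adjacent entries has rank d. Let a be the last entry of L(u), and b the first entry of L(v).

- If rk(ab) = d, join the two deques. The result satisfies (I).
- If rk(ab) < d, concatenate a and b recursively. Join the deques, with the two entries a, b replaced by the single entry ab.

In the second case, the new entry has rank below d. If it has a left neighbour a⁻, then

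$$d=\operatorname{rk}(a^-a)\le \operatorname{rk}(a^-ab)\le \operatorname{rk}(uv)=d.$$

The same argument applies on the right, so (I) holds.

Each call performs O(1) deque operations and at most one recursive call, whose result has smaller rank. The total is O(|S|) deque operations.

### 2.4 Detaching an end block

Given w = w₁⋯w_k, we obtain records for w₁ and w₂⋯w_k in constant time. If k = 2, both records already exist.

If k ≥ 3, then w₂⋯w_k contains w₂w₃ and so has the same rank as w. The deque without its first entry therefore satisfies (I). Length and weight are obtained by subtraction.

It remains to find the monoid value. The words w₂w₃ and w₁w₂w₃ have the same positive rank. By Lemma 6 there is t ∈ S with t·μ(w₁w₂w₃) = μ(w₂w₃), and we find one by table lookup. Multiplying on the right by μ(w₄⋯w_k) gives

$$\mu(w_2\cdots w_k)=t\cdot\mu(w).$$

The last block is detached symmetrically.

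### 2.5 Cutting

Use (∗) to check that φ selects a position of w. We maintain records for a factorization w = pxp′ with the selected position inside x. Initially x = w.

Suppose |x| ≥ 2. If x has at most four blocks, detach all of them. Otherwise detach two from each end, obtaining

$$x=x_1x_2\,y\,x_{k-1}x_k.$$

By (I) and Lemma 7, the selected position is not in y.

In both cases the position lies in one of at most four detached blocks, and (∗) tells us which. Make that block the new x, and concatenate the other pieces onto p and p′.

The rank of x decreases in each round. After at most |S| rounds, x is a single item, and we return p, x, p′. The total is O(|S|²) deque operations. This proves Theorem 1. ∎

## 3. Words

We prove the time bounds of Theorem 2. The space bound is proved in Section 5.

Put the SLP into Chomsky normal form in linear time. We use strings over Σ×C×C, and call the two colour tracks *old* and *new*. Evaluate the grammar bottom-up with Theorem 1, leaving both tracks blank. This costs O(1) per rule and is the entire preprocessing.

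Before round i, both tracks contain c_{i−1}. Let ψ(c,c′) be first(c′) if i = 1, and next(c,c′) otherwise. The round proceeds as follows.

1. Test ∃c′ ψ(old,c′). If this is false, stop.
2. Let α(x) be the formula ∃c′ (ψ(old,c′) ∧ c′(x) ≠ new(x)). While some position satisfies α, do the following.
   - Find the colour γ that c′ assigns to the first such position, by testing one sentence for each γ ∈ C.
   - Cut at α, obtaining u, e, v.
   - Print (|u|+1, γ).
   - Set the new track of e to γ, and concatenate the three parts.
3. While the two tracks differ, cut at the first difference, copy new to old there, and concatenate.

The old track is unchanged during step 2, so the unique witness c′ is always cᵢ. Each loop therefore runs exactly dist(c_{i−1},cᵢ) times, and afterwards both tracks contain cᵢ. Only finitely many formulas are used, so every iteration takes constant time. ∎

The algorithm needs only a record for the input. It can therefore also be started with no further preprocessing after any sequence of edits from Theorem 1.

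## 4. Trees and forests

We prove the time bounds of Theorem 3. The tree itself is never edited. We apply Theorem 1 to strings that describe its paths.

### 4.1 Grammars

In a *binary tree* every node has zero or two children. A *tree SLP* has tree variables A and context variables B, where a context is a tree with one hole □. The grammar is acyclic, and each variable has one rule, of one of the forms

$$A\to a,\quad A\to B[A'],\quad B\to B'[B''],\quad B\to a(\square,A),\quad B\to a(A,\square).$$

Brackets denote substitution into the hole. A rule A → a(A′,A″) can be replaced by two such rules.

A *forest SLP* builds an unranked forest by horizontal concatenation and substitution. It can be converted in linear time into a tree SLP for the first-child/next-sibling encoding of the forest [GLMRS20]. MSO formulas translate to this encoding, and preorder is preserved. We keep the padding leaves of the encoding blank and do not count them in sizes or preorder numbers.

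It thus suffices to treat a binary tree T given by a tree SLP. Write T_v for the subtree at v.

### 4.2 Types and states

Take a deterministic bottom-up automaton that reads (T,c,c′). Give it two accepting sets, one for first(c′) and one for next(c,c′). Let each state also record whether c′ is non-blank somewhere in the subtree read. Call such states *live*.

For a given c, the *type* β(v) is the set of states reached at v as c′ ranges over all colourings. It is determined by the label of v, the colour c(v), and the types of the children. Write β°(v) for the type when c is blank on T_v.

For every label, colour and pair of child types, and every state q in the resulting type, fix one way of obtaining q. This consists of a value for c′ at the node and a state in each child type. Make similar choices for leaves.

Starting from a state q(u) ∈ β(u), these choices determine, top-down, a state q(v) and a colour c′(v) for every v in T_u. The states form the automaton's run on (T_u,c,c′). If we start at the root with an accepting state, then c′ is the required first or next colouring. If the root's type contains no accepting state, the listing has ended.

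Call a node live if its state is live. Call it *critical* if it is non-blank in c′ or has two live children. There are at most 2|c′| critical nodes.

A live node that is not critical has exactly one live child. Following these children from a live node u leads to the *topmost critical node* v of T_u. The colouring c′ is blank on T_u∖T_v.

### 4.3 Paths as strings

Every inner node is produced by a rule B → a(□,A) or B → a(A,□). Its *main* child is the one in place of □. Its *side* child is the root of the copy of A. As in [LMR18], we follow main children from a node down to a leaf, and call this path the node's *spine*.

Let y be a node with children z and z̄. The item e(y,z) is defined as follows.

- Its letter records the label of y, whether z is left or right, whether z is main or side, and β°(z̄).
- Its weight is (1+|T_z̄|, δ), where δ is the preorder number of z minus that of y. So δ = 1 for a left child, and δ = 1+|T_z̄| for a right child.
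- If z is the main child, its payload is the variable generating T_z̄. If z is the side child, its payload is a record for the string H(y) defined below.

A leaf ℓ has an item e(ℓ), which carries its label and the weight (|T_ℓ|,0).

For a downward path u = y₀,…,y_j = v, put

$$P(u,v)=e(y_0,y_1)\cdots e(y_{j-1},y_j).$$

If the spine of u ends at ℓ, put H(u) = P(u,ℓ)e(ℓ). The string H(u) contains no side items, so the definition is not circular. None of these strings contains an absolute position, so they can be shared between all copies of a variable.

**Lemma 8.** Suppose c is blank on T_u∖T_v. For each fixed value of β(v), the types of a path node y ≠ v and of its children are MSO-definable at y's item in P(u,v). If q(u) is also fixed, then so are their states and the colour c′(y). The same holds for H(u) when c is blank on T_u, with no parameter β(v).

*Proof.* The letters give the types of all children off the path. A finite automaton reading from right to left therefore computes the types on the path. A second finite automaton, reading the result from left to right, applies the fixed choices. Runs of finite automata are MSO-definable. ∎

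The parameters have finitely many values, so we can put all the formulas needed into Φ. In constant time we can then cut at the first node with any prescribed property of these data, and read the data there by tests. We can also compute β(u) and q(v).

**Lemma 9.** After preprocessing time O(g), we have H(root), and each of the following takes constant time.

**(a)** From H(y), compute the label of y, the size |T_y|, the type β°(y), and, for each child z, both H(z) and e(y,z).

**(b)** From P(u,v) and H(v), compute H(u).

**(c)** From H(u) and a live state q ∈ β°(u), compute P(u,v) and H(v). Here v is the topmost critical node when c is blank on T_u and q(u) = q.

*Proof.* For each tree variable A, we compute the string H_A = H(root of A). For each context variable B, we compute the string P_B of the path from its root to its hole. This path uses only main children.

A rule A → B[A′] gives H_A = P_B H_{A′}, and a rule B → B′[B″] gives P_B = P_{B′}P_{B″}. The other rules give single items. The size and type needed for such an item are read from an earlier H_A, by its weight and Lemma 8. Each rule costs O(1).

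(a) The size and the type are read from H(y) in the same way. Cut off the first item, which gives the label. If y is an inner node, the remainder is the string H of the main child, and the item's payload A gives the string H_A of the side child. These strings, together with H(y), supply all components of the two items.

(b) If P(u,v) has no side item, then v is on the spine of u, and H(u) = P(u,v)H(v). Otherwise cut at the first side item e(y,z). Then H(u) = P(u,y)H(y), and H(y) is the payload of that item.

(c) Assume for now that the answers for the roots of tree variables are stored in a table. Cut H(u) at the first node y that is critical or has a live side child. Such a node exists because u is live, and the walk from u to v follows the spine as far as y. The cut gives P(u,y) and, after one concatenation, H(y).

If y is critical, then v = y. Otherwise the walk continues to the side child z, which is the root of a copy of a variable A. The payload at y gives A, and Lemma 8 gives q(z). The table entry for (A,q(z)) gives P(z,v) and H(v). Using (a), form

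$$P(u,v)=P(u,y)\,e(y,z)\,P(z,v).$$

To fill the table, run this same procedure on every H_A and every live state of its type, in bottom-up order of the grammar. Each run consults only entries of earlier variables. There are O(g) entries, and each costs O(1). ∎

### 4.4 Layouts

A *layout* of a colouring c is a partition of T into pieces of three kinds:

- a single *node*, stored with its colour;
- a blank *subtree* T_u;
- a blank *corridor* T_u∖T_v, where v is a proper descendant of u, stored with P(u,v).

Every piece also stores the string H of its top node, and pointers to the pieces directly below it. The *size* of a layout is its number of pieces. The blank colouring has a layout of size one.

By Lemma 9(a) and the weights of the corridors, one traversal of a layout lists the non-blank nodes with their colours and preorder numbers. This takes time linear in the size of the layout.

**Lemma 10 (shrinking).** A layout of c of size L can be turned in time O(L) into a layout of c of size O(1+|c|).

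*Proof.* Perform three passes.

1. Find the highest pieces whose top node u has T_u entirely blank. Replace each, together with everything below it, by the subtree piece T_u.
2. Consider each blank node piece y with a subtree piece as a child. Let z be its other child. Merge y and that subtree into a corridor with the one-item string e(y,z).
3. Merge consecutive corridors by concatenation.

Each remaining node piece is non-blank, or has non-blank nodes in both child subtrees. There are at most 2|c| such nodes. Every corridor lies directly above a node piece. Every subtree piece lies directly below a node piece, or is all of T. ∎

**Lemma 11 (successor).** From a layout of c of size L, one can compute a layout of the first or next colouring c′ in time O(L+|c′|). If there is no such colouring, this is detected in time O(L).

*Proof.* Compute the type of the top node of every piece, bottom-up, using Lemma 8. If the root's type has no accepting state, stop. Otherwise choose one.

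Now process the pieces top-down. On reaching a piece with top node u, we know q(u).

*Node.* Apply the fixed choice to obtain c′(u) and the states of the children. Continue with the children.

*Subtree T_u.* If u is not live, then c′ is blank on the piece, and the piece is finished. Otherwise find the topmost critical node v by Lemma 9(c). Replace the piece by the corridor T_u∖T_v, the node v, and the subtrees at the children of v. The corridor is blank in c′ and is finished. Continue at v.

*Corridor T_u∖T_v.* Look for the first item e(y,z) of P(u,v) such that c′(y) is non-blank or the other child z̄ of y is live. If there is none, then c′ is blank on the corridor, and we continue at v. Otherwise cut there:

$$P(u,v)=P(u,y)\,e(y,z)\,P(z,v).$$

The piece below stores H(v). So Lemma 9(b) gives H(y), and Lemma 9(a) gives H(z) and H(z̄). Replace the piece by the corridor T_u∖T_y, the node y, the subtree T_z̄, and the corridor T_z∖T_v. The upper corridor is blank in c′ and is finished. Continue at y.

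Empty corridors are omitted. The types and states needed for new pieces come from Lemma 8. At the end, all corridors and subtree pieces are blank in c′. Writing c′ into the node pieces gives a layout of c′.

Each step takes constant time. It either finishes a piece, or replaces it by at most four pieces, one of which is a new node piece. It remains to count the new node pieces.

Let Z consist of the non-blank nodes of c′ and the top nodes of the original pieces. A node piece created inside a subtree piece is critical. So it belongs to Z or is the lowest common ancestor of two nodes of Z.

A corridor that is cut is an original corridor or a lower part of one. Its lower endpoint v therefore belongs to Z. The new node y is non-blank in c′, or is the lowest common ancestor of v and a non-blank node of T_z̄.

Thus every new node piece lies in the closure of Z under lowest common ancestors. This closure has fewer than 2|Z| ≤ 2(L+|c′|) elements. ∎

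### 4.5 The delay

Alternate Lemmas 11 and 10. For some constant K, passing from cᵢ to c_{i+1} takes at most K(1+|cᵢ|+|c_{i+1}|) steps. Detecting the end takes at most K(1+|c_m|) steps.

Perform the first K|cᵢ| steps of this computation *before* printing cᵢ, stopping early if it finishes. At most K(1+|c_{i+1}|) steps then remain, or at most K steps if i = m. Hence the delay of every cᵢ is O(1+|cᵢ|), and termination has constant delay. ∎

## 5. Space

The algorithms above keep allocating records, and a listing may have exponentially many entries in N. We now bound their memory by periodic rebuilding. This also ensures that addresses fit in registers.

**Rebuilding.** Put Rᵢ = (1+|cᵢ|)h. We claim that the state of either algorithm after output i can be rebuilt in time O(Rᵢ), in fresh memory, so that it points only into that memory and into the preprocessing data.

First list the non-blank nodes of cᵢ. For a tree, traverse the layout. For a word, repeatedly cut at the first non-blank position and keep the suffix.

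Next, expand the derivation only at those variable occurrences that generate a non-blank node. Each such node is found from its preorder number by one descent of length O(h). The descent uses the precomputed sizes of the variables. For a context, it uses the numbers of nodes before and after the hole, and carries along the size of the substituted tree. The partial derivation has size O(Rᵢ).

For a word, concatenate the coloured letters and the precomputed records of the unexpanded variables.

For a tree, make each explicitly produced node a node piece. Make each unexpanded A a subtree piece, and each unexpanded B a corridor with string P_B. Compute the strings H bottom-up by concatenation, and apply Lemma 10. Finally, redo the O(|cᵢ|) advance steps of Section 4.5. This proves the claim.

**Scheduling.** Let σᵢ be one plus the number of entries of output i. Divide the outputs into epochs. An epoch ends at the first i for which the sum V of its values σ is at least Rᵢ, or when the listing ends. Thus V = O((1+s)h).

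At the end of every epoch but the last, rebuild the state in a second memory region, and then reuse the first region. For a suitable constant K′, producing output i takes at most K′σᵢ steps, and rebuilding takes at most K′V steps.

Keep the produced outputs in a queue. Release an output at time 2K′V′ of its epoch, where V′ is the sum of the epoch's values σ up to and including that output. The output is ready by then. Begin the next epoch at time 2K′V, when the queue is empty and the rebuilding is complete.

Output i still has delay O(σᵢ). Each memory region holds O((1+s)h) registers, and the preprocessing data take O(g). This completes the proofs of Theorems 2 and 3. ∎

## 6. Expregular functions

Theorem 2 does not immediately give Theorem 4, because the colourings of two consecutive output positions may be far apart. We remove this obstacle by changing the presentation of the function.

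**Proposition 12 (Gray-code presentation).** Every expregular function f can be presented by MSO formulas on colourings of ▷w◁ so that the first colouring is blank and consecutive colourings differ in at most three positions.

*Proof.* Colcombet, Lhote and Ohlmann prove that f is computed by a *yield-Hennie machine* [CLO26, Theorem 5.1]. This is a branching one-tape Turing machine that works within ▷w◁ and starts on ▷. Its transition function maps a state and a scanned symbol to a finite sequence of entries. Each entry is an output letter, or a move consisting of a new state, a written symbol, and a direction (left, right or stay).

The run is an ordered tree in which each configuration has one child per entry. There is a constant k such that no branch scans any position more than k times. The word f(w) is the sequence of output letters at the leaves.

Using additional states and stay moves, we may assume that every transition has at most two entries, numbered 0 and 1. This multiplies k by a constant. Call a branch *productive* if it ends in an output letter.

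*Encoding branches.* We use the usual crossing-sequence encoding; compare [DNP26]. The *visit* (p,j) of a branch is the j-th time that it scans position p. At each position, write the list of states, scanned symbols and chosen entries of its visits.

The temporal successor of a visit is locally definable from these lists:

- After a stay move comes the next visit in the same list.
- After the i-th right move from p comes the i-th among those visits to p+1 that are first in their list or follow a left move in it.
- After the i-th left move from p comes the i-th among those visits to p−1 that follow a right move in their list.

The lists encode a productive branch exactly when this relation joins all visits into one path that starts in the initial configuration, respects the order of each list, obeys the transitions and tape contents, and ends in an output letter. These conditions are MSO-definable. So is the temporal order, by transitive closure.

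Two distinct productive branches *diverge* at the first visit where they choose different entries. This visit is MSO-definable from their encodings, and the branch that chooses 0 there comes first in the output. A visit of a productive branch b is a *fork* if another productive branch diverges from b there. This is MSO-definable too.

*Recording only turns.* We now use the idea of the reflected Gray code. Let e₁,…,e_r be the forks of b in temporal order, with choices d₁,…,d_r ∈ {0,1}. Put d₀ = 0 and

$$\tau(b)=\{e_i : d_i\ne d_{i-1}\}.$$

This set of visits is a colouring of the positions by subsets of {1,…,k}. It is MSO-definable from the encoding of b.

Suppose b and b′ diverge at eᵢ. They have the same earlier forks and choices, and opposite choices at eᵢ. So exactly one of τ(b) and τ(b′) contains eᵢ. Hence τ is injective. Its image, with the order and the output letters inherited from the branches, is therefore an MSO-definable presentation of f.

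The first productive branch chooses 0 at every fork, so its colouring is blank.

Finally, let b′ be the productive branch directly after b, and let them diverge at eᵢ. At all later forks, b chooses 1 and b′ chooses 0. Otherwise a productive branch would lie between them. So τ(b) and τ(b′) can differ only at eᵢ, at the next fork of b, and at the next fork of b′. ∎

*Proof of Theorem 4.* Add the end markers to the grammar. Run the algorithm of Theorem 2 on the presentation of Proposition 12. Each round takes constant time. After each round, find the output letter by testing a fixed set of sentences on the current string, and output this letter instead of the changes. ∎

## 7. Proof of Theorem 5

We make definable edits simulate partial sums in bit-reversal order. We then apply the information-transfer argument of Pătraşcu and Demaine [PD06].

Use the labels a and b. Start at the root. At each inner node, go left if its subtree contains an even number of b's, and right otherwise. The leaf reached is MSO-definable. Let φ select it.

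Let n = 2ᵈ. With O(n) operations, build a complete a-labelled tree of depth d, and trees D₁,…,D_n, where D_j is a comb with 2j+1 nodes and only its root is labelled b. Call the n leaves of the complete tree *slots*, numbered from 0 on the left.

In step t = 0,…,n−1, replace the selected leaf by D_{Δ_t}, where the Δ_t are independent and uniform in {1,…,n}. Keep the reference to the current tree in a memory cell.

Each inner node of the complete tree sends its successive visits alternately left and right. So step t selects slot rev(t), the reversal of the d-bit expansion of t. Up to a term depending only on t, the reported preorder number is

$$2\sum_{\substack{t'<t\\ \operatorname{rev}(t')<\operatorname{rev}(t)}}\Delta_{t'}.$$

Consider a dyadic interval of 2m steps, with first half I and second half J. From left to right, its slots alternate between I and J, beginning with I. Fix all Δ_t with t ∉ I. By taking successive differences, the reports during J then determine all Δ_t with t ∈ I. These values have entropy md.

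Let Z be the set of cells that are read during J at a moment when their last write was during I. Given the addresses of these cells and their contents at the end of I, one can simulate J without simulating I. Every other value read was written during J or was already present before I.

These data have a prefix-free encoding of 1+O(|Z| log n) bits. Hence the expected size of Z is Ω(m).

Each read is counted for at most one interval, namely the smallest dyadic interval containing both the read and the last write to that cell. Summing over the d levels of intervals gives Ω(nd) probes in expectation. Some choice of the Δ_t therefore needs Ω(n log n) probes. ∎

## 8. Concluding remarks

Theorem 3 also applies to structures of bounded treewidth. Such a structure can be encoded in linear time as a labelled tree, with its elements represented by distinct nodes, so that MSO formulas translate [ALS91, Bod96]. Its query answers can therefore be listed according to any MSO-definable total preorder, with linear preprocessing and output-linear delay.

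We leave open whether the delay O(1+dist(c_{i−1},cᵢ)) of Theorem 2 can be achieved on trees for all MSO-definable linear orders. Theorem 5 rules out the direct analogue of our editing structure, but it does not rule out that delay.
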